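\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Corb}{\operatorname{Corb}}
\newcommand{\N}{\mathbb N}
\setlist[enumerate]{leftmargin=1.85em, label=\textup{(\alph*)}}

\keywords{Interpolation functor, orbit, coorbit, Gustavsson-Peetre method, Vop\v enka's principle, strongly compact cardinal}
\subjclass[2020]{Primary 46B70, 46M35, Secondary 03E55}

\begin{document}

\title[Minimal and maximal interpolation functors]{Minimal and maximal interpolation functors and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The question of whether every interpolation method for Banach couples arises from the orbit or the coorbit construction of Aronszajn and Gagliardo is settled. A positive answer is shown to be equivalent to Vop\v enka's principle: if the principle holds then every exact interpolation functor is an orbit functor, and if it fails then some exact interpolation functor is equivalent to neither an orbit functor nor a coorbit functor. The two constructions are also compared. Every coorbit functor is an orbit functor if and only if there is a $\delta$-strongly compact cardinal for each uncountable $\delta$. In the other direction no set-theoretic hypothesis is involved. The Gustavsson-Peetre method, which is an orbit functor, is not equivalent to any coorbit functor.
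\end{abstract}

\maketitle

\section{Introduction}
A basic task of abstract interpolation theory is to describe all possible methods of interpolation. In 1965, Aronszajn and Gagliardo \cite{AG} found two general ways to produce them. Starting from one exact interpolation space for one Banach couple, they constructed the smallest and the largest method that yields that space on that couple. These minimal and maximal methods are now called orbit and coorbit functors. Their scope became clear when Janson \cite{J} recognized the real and complex methods, and those of Gustavsson-Peetre and Ovchinnikov, as functors of one kind or the other. We refer to \cite{O} and \cite{BK} for the resulting theory.

Such a representation is valuable because it reduces a statement about all couples to a statement about one. To prove that an orbit functor is contained in another functor, or that a coorbit functor contains another, it is enough to examine the generating couple. This leads to three questions. Is every interpolation functor of one of the two kinds? Is every coorbit functor an orbit functor? Is every orbit functor a coorbit functor? On a fixed \emph{set} of couples all three have positive answers, since the couples may be combined in a direct sum. That argument is not available on the class of all couples. The questions are implicit in the work just cited, and we know of no earlier answer to any of them.

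We will answer all three. Theorem \ref{VP} shows that the first has a positive answer exactly when Vop\v enka's principle holds. Theorem \ref{SC} shows that the second has a positive answer exactly when there is a $\delta$-strongly compact cardinal for every uncountable $\delta$. The third has a negative answer outright, and Theorem \ref{GP} shows that the Gustavsson-Peetre method is a counterexample.

The closest earlier results belong to algebra and category theory. Vop\v enka's principle implies that subfunctors of accessible functors are accessible, see \cite[Chapter 6]{AR}, and it was used by G\"obel and Shelah \cite{GS} to show that torsion classes of abelian groups are singly generated. Compact cardinals play a similar role for radicals of abelian groups, see \cite{EA} and \cite{BM}. Our two deductions \emph{from} large cardinal axioms follow the usual pattern of such arguments. The converses require a way to recover a homomorphism of graphs from a linear operator between couples. For abelian groups this was achieved by Prze\'zdziecki \cite{P}, from whom we take the idea of using countable configurations to bound the size of supports. We also use the device of encoding linear maps by five subspaces, which goes back to Brenner \cite{Br}. The additional difficulty is that our operators respect the encoded structure only approximately, so an exact homomorphism has to be extracted from approximate data.

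The rest of this section fixes notation and states the known results that we need. Scalars may be real or complex, and $\N=\{1,2,\dots\}$. For a Banach couple $\vec X=(X_0,X_1)$, let $|\vec X|$ be the cardinality of $X_0+X_1$ and let
\[
K(t,x)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\},\quad t>0.
\]
An operator $T:\vec X\to\vec Y$ is a linear map from $X_0+X_1$ to $Y_0+Y_1$ for which $\|T\|=\max_j\|T\|_{X_j\to Y_j}$ is finite. An \emph{intermediate space} is a Banach space $X$ with continuous inclusions $X_0\cap X_1\subseteq X\subseteq X_0+X_1$. We put $\|x\|_X=\infty$ if $x\notin X$. By the closed graph theorem, any inclusion between intermediate spaces is continuous. The word \emph{functor} will mean an exact interpolation functor, that is, a rule $F$ assigning an intermediate space $F(\vec X)$ to every couple so that each $T:\vec X\to\vec Y$ maps $F(\vec X)$ to $F(\vec Y)$ with norm at most $\|T\|$. Two functors are \emph{equivalent} if they assign the same set to every couple.

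Let $A\ne\{0\}$ be an intermediate space for $\vec A$. The space $\Orb_A(\vec X)$ consists of all $x\in X_0+X_1$ for which
\[
\|x\|_{\Orb_A(\vec X)}=\inf\Big\{\sum_{n=1}^\infty\|T_n\|\|b_n\|_A:x=\sum_{n=1}^\infty T_nb_n,\ T_n:\vec A\to\vec X,\ b_n\in A\Big\}
\]
is finite. Let $B$ be an intermediate space for $\vec B$, where $B_0\cap B_1\ne\{0\}$. The space $\Corb_B(\vec X)$ consists of all $x\in X_0+X_1$ for which
\[
\|x\|_{\Corb_B(\vec X)}=\sup\{\|Tx\|_B:T:\vec X\to\vec B,\ \|T\|\le1\}
\]
is finite. These are the \emph{orbit} and \emph{coorbit functors}. Taking the identity operator shows that $A\subseteq\Orb_A(\vec A)$ and $\Corb_B(\vec B)\subseteq B$.

For $0<\theta<1$, the \emph{Gustavsson-Peetre space} $\langle\vec X,\theta\rangle$ of \cite{GP} consists of the sums $x=\sum_{n\in\mathbb Z}x_n$, convergent in $X_0+X_1$, such that $x_n\in X_0\cap X_1$ and
\begin{equation}\label{GPdef}
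\Big\|\sum_n\varepsilon_n2^{(j-\theta)n}x_n\Big\|_{X_j}\le C,\quad j=0,1,
\end{equation}
for all finitely supported sequences with $|\varepsilon_n|\le1$. The norm of $x$ is the infimum of the possible constants $C$. This is an orbit functor \cite{J}. Applying (\ref{GPdef}) to single terms shows that $K(t,x)=O(t^\theta)$ for each $x\in\langle\vec X,\theta\rangle$.

Because functors are proper classes, we work in G\"odel-Bernays set theory with global choice, which is a conservative extension of ZFC. A \emph{graph} is a set with a binary relation, and a \emph{homomorphism} of relational structures is a map that takes related tuples to related tuples. \emph{Vop\v enka's principle} has the following two equivalent forms, see \cite[Chapter 6 and Appendix]{AR}: \emph{Every proper class of graphs has two distinct members with a homomorphism from one to the other. Every proper class of structures for a first-order language has two distinct members with an elementary embedding of one in the other.}

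If $\delta\le\kappa$ are uncountable cardinals, then $\kappa$ is \emph{$\delta$-strongly compact} provided every $\kappa$-complete proper filter, on any set, extends to a $\delta$-complete ultrafilter; see \cite{BM}. Here $\delta$-complete means closed under intersections of fewer than $\delta$ sets. Vop\v enka's principle and the existence of a $\delta$-strongly compact cardinal each imply that there is a measurable cardinal, so both fail in the constructible universe. On the other hand, Vop\v enka's principle is consistent if the existence of a huge cardinal is. For these facts see \cite{Ka}.

\section{Operators Between Couples Built From Relational Structures}\label{operators}

In this section we attach a Banach couple to each relational structure, in such a way that operators between the couples detect homomorphisms between the structures. Fix a language with finitely many relation symbols, each of positive arity. All structures in this section are for that language.

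Let $\mathcal D$ be the countable set of all structures whose universe is a finite subset of $\N$, including the empty structure. To a structure $M$ we associate the following disjoint sets, called its \emph{sorts}. For $D\in\mathcal D$, the sort $S_D(M)$ is the set of homomorphisms from $D$ to $M$, each labelled by $D$. Let $P(M)$ be the union of these sorts. The last sort is $S_*(M)=P(M)^{\N}$. An \emph{operation} is one of the following maps:
\begin{itemize}[leftmargin=1.85em]
\item $f\mapsto f\circ\iota$, from $S_D(M)$ to $S_{D'}(M)$, where $\iota:D'\to D$ is a homomorphism between members of $\mathcal D$;
\item $(f_1,f_2,\dots)\mapsto f_k$, from $S_*(M)$ to $P(M)$, where $k\in\N$;
\item the identity map of $S_*(M)$.
\end{itemize}
The operations are indexed by a countable set that does not depend on $M$. The domain of each one is a sort, and the identity map of each sort is an operation. The sort $S_\emptyset(M)$ has exactly one point, which we call $o$.

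We write $\|\mu\|$ for the $\ell^1$ norm of a summable function $\mu$, and call $\sum_{s\in E}|\mu(s)|$ the \emph{mass} of $\mu$ on $E$. A map $\pi$ between sets acts on summable functions by $\pi\mu(t)=\sum_{\pi s=t}\mu(s)$. This action is linear and has norm at most $1$. Moreover, the mass of $\pi\mu$ off $\pi(E)$ is at most the mass of $\mu$ off $E$.

We begin with the step that turns approximate information into a homomorphism.

\begin{lemma}\label{select} Let $M$ and $N$ be structures and let $\rho>0$. Suppose that to each point $s$ of each sort of $M$ there corresponds a summable function $\mu_s$ on the same sort of $N$, and that
\begin{equation}\label{approx}
\|\pi\mu_s-\mu_{\pi s}\|\le\rho
\end{equation}
for every operation $\pi$ and every $s$ in its domain. If $\|\mu_o\|>6\rho$ then there is a homomorphism from $M$ to $N$.
\end{lemma}
\begin{proof} First we show that there is an $m\in\N$ such that, for every $f\in P(M)$, the function $\mu_f$ has mass at most $2\rho$ off some set $E_f$ of at most $m$ points. If not, for each $k$ choose an $f_k\in P(M)$ for which $k$ points do not suffice, and let $s=(f_1,f_2,\dots)$. There is a finite set $E\subseteq S_*(N)$ off which $\mu_s$ has mass at most $\rho$. By (\ref{approx}), $\mu_{f_k}$ has mass at most $2\rho$ off the set of $k$th terms of the sequences in $E$. For $k\ge|E|$ this contradicts the choice of $f_k$. So $m$ exists. We take each $E_f$ inside the sort on which $\mu_f$ is defined.

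Next let $\pi$ be the operation $f\mapsto f\circ\iota$, let $f$ be in its domain, and set $g=\pi f$. Then $\mu_g$ has mass at most $3\rho$ off $\pi(E_f)$ and at most $2\rho$ off $E_g$. Some operation takes $g$ to $o$, so (\ref{approx}) also gives $\|\mu_g\|\ge\|\mu_o\|-\rho>5\rho$. Therefore,
\begin{equation}\label{meet}
\pi(E_f)\cap E_{\pi f}\ne\emptyset.
\end{equation}
In particular, no $E_f$ is empty.

Regard each finite subset $\sigma$ of $M$ as a substructure and fix an isomorphism $f_\sigma$ from a member of $\mathcal D$ onto $\sigma$. Then $f_\sigma\in P(M)$. Composing the members of $E_{f_\sigma}$ with $f_\sigma^{-1}$ gives homomorphisms $h_{\sigma,1},\dots,h_{\sigma,m}$ from $\sigma$ to $N$, listed with repetitions if necessary. If $\tau\subseteq\sigma$, then (\ref{meet}), with $\iota=f_\sigma^{-1}\circ f_\tau$, shows that
\begin{equation}\label{restrict}
h_{\sigma,i}|_\tau=h_{\tau,j}\quad\text{for some }i,j\le m.
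\end{equation}

Choose an ultrafilter on the set of finite subsets of $M$ that contains $\{\sigma:\sigma\supseteq\tau\}$ for each finite $\tau$. For $v\in M$, let $I(v)$ be the set of $i\le m$ for which $\sigma\mapsto h_{\sigma,i}(v)$ is constant on some member of the ultrafilter. With $\tau$ fixed, a single pair $(i,j)$ satisfies (\ref{restrict}) for almost all $\sigma$, and this $i$ lies in $I(v)$ for every $v\in\tau$. Thus the sets $I(v)$ have the finite intersection property. Being subsets of $\{1,\dots,m\}$, they have a common element $i$. Let $h(v)$ be the value taken by $h_{\sigma,i}(v)$ for almost all $\sigma$. On each finite set, $h$ agrees with one of the homomorphisms $h_{\sigma,i}$, so $h$ is a homomorphism.
\end{proof}

The next step is to reduce the infinitely many operations to two maps and a weight. List the operations as $\pi_0,\pi_1,\dots$, in a way that does not depend on $M$, with $\pi_0$ the identity of $S_\emptyset(M)$. Let $\Omega_n(M)$ be the set of pairs $(n,s)$ with $s$ in the domain of $\pi_n$, and let $\Omega(M)=\bigcup_{n\ge0}\Omega_n(M)$. When $\pi_n$ is the identity operation of a sort, we identify each point $s$ of that sort with $(n,s)$. In this way every sort is one of the sets $\Omega_n(M)$, and $\Omega_0(M)=\{o\}$. Define $l,r:\Omega(M)\to\Omega(M)$ by
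\[
l(n,s)=s\quad\text{and}\quad r(n,s)=\pi_ns.
\]
For $p\in\N$, let $W(M)$ and $W_p(M)$ be the Banach spaces of pairs $(u,v)$ of functions on $\Omega(M)$ given by the norms
\[
\|(u,v)\|_W=\|u\|+\|v\|,\qquad
\|(u,v)\|_{W_p}=\sum_{n=0}^\infty\sum_{\omega\in\Omega_n(M)}\big(p^n|u(\omega)|+p^{-n}|v(\omega)|\big).
\]
We will use five operators from $W(M)$ to $\ell^1(\Omega(M))$, each of norm at most $1$:
\begin{gather*}
Q_1(u,v)=u,\quad Q_2(u,v)=v,\\
Q_3(u,v)=v-u,\quad Q_4(u,v)=v-lu,\quad Q_5(u,v)=v-ru.
\end{gather*}
Let $\chi_\omega$ be the characteristic function of $\{\omega\}$, let $w_0=(\chi_o,0)$, and let $\varphi(u,v)=u(o)$. Both $w_0$ and $\varphi$ have norm $1$ with respect to each of $W(M)$ and $W_p(M)$.

\begin{lemma}\label{five} Suppose there is no homomorphism from $M$ to $N$. Let $p\in\N$, let $\gamma\ge0$, and let $\Theta:(W(M),W_p(M))\to(W(N),W_p(N))$ have norm at most $1$. If $\|Q_i\Theta w\|\le\gamma\|w\|_W$ whenever $1\le i\le5$ and $w\in\ker Q_i$, then
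\[
|\varphi(\Theta w_0)|\le36(8\gamma+2/p).
\]
\end{lemma}
\begin{proof} Set $\varepsilon=8\gamma+2/p$. For summable $u$ and $v$ write $\Theta(u,0)=(Uu,U'u)$ and $\Theta(0,v)=(V'v,Vv)$. The hypothesis for $i=1,2$ shows that $V'$ and $U'$ have norm at most $\gamma$ as operators between $\ell^1$ spaces. Let $g$ be the identity, $l$, or $r$, according as $i=3$, $4$, or $5$. Then $(u,gu)\in\ker Q_i$, $\|(u,gu)\|_W\le2\|u\|$, and
\[
Q_i\Theta(u,gu)=U'u+Vgu-gUu-gV'gu.
\]
Hence $\|Vg-gU\|\le4\gamma$. In particular, $\|V-U\|\le4\gamma$, and so
\begin{equation}\label{commute}
\|Ul-lU\|\le\varepsilon\quad\text{and}\quad\|Ur-rU\|\le\varepsilon.
\end{equation}

Let $\omega\in\Omega_n(M)$. Since $\|\Theta(\chi_\omega,0)\|_{W_p}\le p^n$, the mass of $U\chi_\omega$ on $\bigcup_{k>n}\Omega_k(N)$ is at most $1/p$. Since $\|\Theta(0,\chi_\omega)\|_{W_p}\le p^{-n}$, the mass of $V\chi_\omega$ on $\bigcup_{k<n}\Omega_k(N)$ is at most $1/p$. So if $\mu_\omega$ denotes the restriction of $U\chi_\omega$ to $\Omega_n(N)$, extended by zero, then
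\begin{equation}\label{level}
\|U\chi_\omega-\mu_\omega\|\le4\gamma+2/p\le\varepsilon.
\end{equation}
Write $\omega=(n,s)$. By (\ref{commute}) and (\ref{level}),
\[
\|l\mu_\omega-\mu_s\|\le\|l(\mu_\omega-U\chi_\omega)\|+\|(lU-Ul)\chi_\omega\|+\|U\chi_s-\mu_s\|\le3\varepsilon,
\]
and in the same way $\|r\mu_\omega-\mu_{\pi_ns}\|\le3\varepsilon$. But $r=\pi_nl$ on $\Omega_n(N)$, which supports $\mu_\omega$. It follows that $\|\pi_n\mu_s-\mu_{\pi_ns}\|\le6\varepsilon$. This is (\ref{approx}) with $\rho=6\varepsilon$, so Lemma \ref{select} gives $|\varphi(\Theta w_0)|=\|\mu_o\|\le36\varepsilon$.
\end{proof}

A bounded operator has no reason to respect the five kernels. To overcome this we place many copies of $W(M)$ at the points of a five-dimensional grid, with a norm that forces most diagonal entries of any operator to satisfy the hypothesis of Lemma \ref{five} with a small $\gamma$.

\begin{theorem}\label{embed} For each structure $M$ there is a Banach couple $\vec X(M)$, an element $a_M\in X_0(M)$ of norm at most $2$, and a sequence $\xi_1,\xi_2,\dots$ of continuous linear functionals on $X_0(M)+X_1(M)$, such that the following hold for all $d\in\N$.
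\begin{enumerate}
\item\label{size} $\xi_d(a_M)=1$, and $|\xi_d(x)|\le\sup\{t^{-1/2}K(t,x):0<t\le d^{-2}\}$ for all $x$.
\item\label{push} Each homomorphism $h:M\to N$ induces an operator $h_*:\vec X(M)\to\vec X(N)$, independent of $d$ and of norm at most $1$, such that $\xi_dh_*=\xi_d$.
\item\label{small} If $T:\vec A\to\vec X(M)$ and $\kappa\ge|\vec A|$ is an infinite cardinal, then there is a substructure $M'$ of $M$ with $|M'|\le\kappa$ and an operator $T':\vec A\to\vec X(M')$, both independent of $d$, such that $\|T'\|=\|T\|$ and $\xi_dT'=\xi_dT$.
\item\label{rigid} If there is no homomorphism from $M$ to $N$, then $|\xi_d(Ta_M)|\le1600\|T\|/d$ for every $T:\vec X(M)\to\vec X(N)$.
\end{enumerate}
\end{theorem}
\begin{proof} Divide $\N$ into consecutive intervals $\Pi_1,\Pi_2,\dots$ with $|\Pi_d|=d^5$, and identify $\Pi_d$ with the grid $\{1,\dots,d\}^5$. Observe that $p\ge d$ for $p\in\Pi_d$. An \emph{$i$-line} is a set of $d$ points of some $\Pi_d$ that agree in all coordinates but the $i$th. Each $\Pi_d$ is the disjoint union of $d^4$ $i$-lines, and an $i$-line meets a $j$-line in at most one point when $i\ne j$.

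For sequences $x=(x_p)_{p\in\N}$, with $x_p\in W(M)$ and $x_p\in W_p(M)$ respectively, put
\begin{align*}
\|x\|_{X_0}&=\max\Big(\sup_p\|x_p\|_W,\ \max_{1\le i\le5}\ \sup_{i\text{-lines }L}\ \sum_{p\in L}\|Q_ix_p\|\Big),\\
\|x\|_{X_1}&=\sup_p\,(p!)^2\|x_p\|_{W_p}.
\end{align*}
Let $X_j(M)$ consist of the sequences whose tails tend to zero in the corresponding norm. These are Banach spaces, continuously embedded in the space of all sequences of pairs of functions on $\Omega(M)$, with the topology of pointwise convergence. Let $J_pw$ be the sequence with $w$ in position $p$ and zero elsewhere. Then $\|J_pw\|_{X_0}=\|w\|_W$ and $\|J_pw\|_{X_1}=(p!)^2\|w\|_{W_p}$. Define
\[
a_M=\sum_{p=1}^\infty\frac{J_pw_0}{p!},\qquad\eta_p(x)=p!\,\varphi(x_p),\qquad\xi_d=\frac1{d^5}\sum_{p\in\Pi_d}\eta_p.
\]
We have $\|a_M\|_{X_0}\le e-1$, $\eta_p(a_M)=1$, and
\begin{equation}\label{eta}
|\eta_p(x)|\le p!\,\|x\|_{X_0},\qquad|\eta_p(x)|\le\|x\|_{X_1}/p!.
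\end{equation}
Thus $|\eta_p(x)|\le t^{-1/2}K(t,x)$ for $t=(p!)^{-2}$, which proves \ref{size}.

Composition with a homomorphism $h:M\to N$ maps each $\Omega_n(M)$ to $\Omega_n(N)$ and commutes with $l$ and $r$. The induced map on pairs of functions has norm at most $1$ from $W(M)$ to $W(N)$ and from $W_p(M)$ to $W_p(N)$. It commutes with each $Q_i$, and it preserves $\varphi$ because $\Omega_0(M)=\{o\}$. Applying it to every term of a sequence defines $h_*$ and proves \ref{push}.

If $M'$ is a substructure of $M$, then $X_j(M')$ is identified isometrically with the space of elements of $X_j(M)$ whose terms are supported in $\Omega(M')$. The terms of any one element of $X_j(M)$ are supported in a countable set, and each point of $\Omega(M)$ involves only countably many points of $M$. So there is an $M'$ with $|M'|\le\kappa$ such that $T(A_j)\subseteq X_j(M')$ for $j=0,1$. This gives \ref{small}.

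For \ref{rigid} we may assume $\|T\|\le1$. Define $\Theta_pw=(TJ_pw)_p$. This operator maps $(W(M),W_p(M))$ to $(W(N),W_p(N))$ with norm at most $1$. Let $\gamma_{i,p}$ be the norm of the restriction of $Q_i\Theta_p$ to $\ker Q_i$, and let $\gamma_p=\max_i\gamma_{i,p}$.

Fix an $i$-line $L$ and, for each $p\in L$, a $z_p\in\ker Q_i$ with $\|z_p\|_W\le1$. For each choice of signs $\varepsilon=(\varepsilon_p)_{p\in L}$ let $x^\varepsilon=\sum_{p\in L}\varepsilon_pJ_pz_p$. Then $\|x^\varepsilon\|_{X_0}\le1$, since the sums over $i$-lines vanish and each sum over a $j$-line, $j\ne i$, has at most one non-zero term. Also, $\Theta_pz_p$ is the average of $\varepsilon_p(Tx^\varepsilon)_p$ over all choices of signs. Therefore,
\[
\sum_{p\in L}\|Q_i\Theta_pz_p\|\le\max_\varepsilon\sum_{p\in L}\|Q_i(Tx^\varepsilon)_p\|\le1.
\]
Take the supremum over the $z_p$ to get $\sum_{p\in L}\gamma_{i,p}\le1$. Summing over $i$ and over the $i$-lines in $\Pi_d$ yields
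\begin{equation}\label{average}
\frac1{d^5}\sum_{p\in\Pi_d}\gamma_p\le\frac5d.
\end{equation}

Finally,
\[
\Big\|\sum_{q<p}\frac{J_qw_0}{q!}\Big\|_{X_1}\le(p-1)!\quad\text{and}\quad
\Big\|\sum_{q>p}\frac{J_qw_0}{q!}\Big\|_{X_0}\le\frac1{p\cdot p!},
\]
so (\ref{eta}) and Lemma \ref{five} show that
\[
|\eta_p(Ta_M)|\le|\varphi(\Theta_pw_0)|+2/p\le288\gamma_p+74/p.
\]
Averaging over $\Pi_d$ and using (\ref{average}), we obtain $|\xi_d(Ta_M)|\le1514/d$.
\end{proof}

\section{Concerning Orbit Functors and Vop\v enka's Principle}\label{orbits}

The main result of this section is Theorem \ref{VP}. Two preparations are needed: a criterion for a functor to be an orbit functor, and a supply of functors that are not coorbit functors.

\begin{lemma}\label{criterion} Let $F$ be a functor and $\kappa$ a cardinal. Suppose that whenever $\|x\|_{F(\vec X)}\le1$, there is a couple $\vec Z$ with $|\vec Z|\le\kappa$, an element $z$ with $\|z\|_{F(\vec Z)}\le1$, and a $T:\vec Z\to\vec X$, of norm at most $1$, such that $Tz=x$. Then $F$ is an orbit functor, with identical norms.
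\end{lemma}
\begin{proof} There is a set of couples containing an isometric copy of each $\vec Z$ with $|\vec Z|\le\kappa$. Let $\vec A$ be their $\ell^1$ sum and let $A=F(\vec A)$. Exactness of $F$ and completeness of $F(\vec X)$ give $\|x\|_{F(\vec X)}\le\|x\|_{\Orb_A(\vec X)}$. If $\|x\|_{F(\vec X)}\le1$, take $\vec Z$, $z$, and $T$ from the hypothesis. There are operators $J:\vec Z\to\vec A$ and $R:\vec A\to\vec Z$, of norm at most $1$, such that $RJ$ is the identity. Then $x=(TR)(Jz)$ and $\|Jz\|_A\le1$, so $\|x\|_{\Orb_A(\vec X)}\le1$.
\end{proof}

\begin{theorem}\label{GP} Let $0<\theta<1$ and let $F$ be a functor such that
\[
\langle\vec X,\theta\rangle\subseteq F(\vec X)\subseteq X_0+\langle\vec X,\theta\rangle
\]
for every couple $\vec X$. Then $F$ is not equivalent to a coorbit functor. In particular, this applies to the Gustavsson-Peetre method itself.
\end{theorem}
\begin{proof} Suppose $F$ is equivalent to $\Corb_B$. Then $\langle\vec B,\theta\rangle\subseteq B$. We will construct a couple $\vec Y$ with $Y_0\subseteq Y_1$, so that $F(\vec Y)=\langle\vec Y,\theta\rangle$, and an element $y$ of $\Corb_B(\vec Y)$ that is not in $\langle\vec Y,\theta\rangle$.

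Fix a cardinal $\kappa>|\vec B|^{\aleph_0}$. Call a finite subset of $\N\times\kappa$ a \emph{chain} if it is empty or has the form $\{(n_1,\alpha_1),\dots,(n_k,\alpha_k)\}$ with $n_1<\dots<n_k$ and $\alpha_1>\dots>\alpha_k$. Let $Z$ be the completion of the finitely supported functions on $\N\times\kappa$ in the norm
\[
\|z\|_Z=\sup\Big\{\sum_{s\in\sigma}|z(s)|:\sigma\text{ is a chain}\Big\}.
\]
Let $e_{n,\alpha}$ be the coordinate functionals and let $Y_1$ be their closed span in $Z^*$. A chain meets each row $\{n\}\times\kappa$ at most once, so the coefficients of any $x\in Y_1$ satisfy $\sum_\alpha|x(n,\alpha)|\le\|x\|_{Y_1}$. Put $q_n(x)=\sum_\alpha x(n,\alpha)$, and let $Y_0$ be the space of $x\in Y_1$ for which
\[
\|x\|_{Y_0}=\max\big(\|x\|_{Y_1},\ \sup_n2^n|q_n(x)|\big)
\]
is finite. If $\alpha_1>\dots>\alpha_k$ and $|\varepsilon_n|\le1$, then
\begin{equation}\label{chain}
\Big\|\sum_{n=1}^k\varepsilon_n2^{-n}e_{n,\alpha_n}\Big\|_{Y_0}\le1\quad\text{and}\quad
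\Big\|\sum_{n=1}^k\varepsilon_ne_{n,\alpha_n}\Big\|_{Y_1}\le1.
\end{equation}
For $\alpha<\kappa$ set $y_\alpha=\sum_{n=1}^\infty2^{-(1-\theta)n}e_{n,\alpha}$, and let $y=y_0$. Every $q_n$ vanishes on $y-y_\alpha$, so this element has norm at most $c=2/(2^{1-\theta}-1)$ in both $Y_0$ and $Y_1$.

Let $T:\vec Y\to\vec B$ have norm at most $1$. By the choice of $\kappa$, the map $\alpha\mapsto(Te_{n,\alpha})_{n\in\N}$ takes a constant value $(b_n)$ on an infinite set $\Lambda\subseteq\kappa$. Since $\Lambda$ contains decreasing sequences of every finite length, (\ref{chain}) shows that $\sum_n2^{-(1-\theta)n}b_n$ has norm at most $1$ in $\langle\vec B,\theta\rangle$. This sum equals $Ty_\alpha$ for $\alpha\in\Lambda$. Hence $\|Ty\|_{\langle\vec B,\theta\rangle}\le1+c$. The inclusion of $\langle\vec B,\theta\rangle$ in $B$ is continuous, so $y\in\Corb_B(\vec Y)$.

Now suppose that $y=\sum_{n\in\mathbb Z}x_n$, where (\ref{GPdef}) holds in $\vec Y$. All the $x_n$ are supported in one countable set $\Gamma\subseteq\N\times\kappa$. Coordinate projections on $Z$ have norm at most $1$, so the $x_n$ may be viewed isometrically as elements of $Z_\Gamma^*$, where $Z_\Gamma$ is the subspace of $Z$ supported in $\Gamma$. The chains in $\Gamma$ form a countable subset $\mathcal C$ of $\{0,1\}^\Gamma$. It is closed, and hence compact, because there is no infinite decreasing sequence of ordinals. Subsets of chains are chains, so for finitely supported $z\in Z_\Gamma$ the continuous function $\sigma\mapsto\sum_{s\in\sigma}z(s)$ on $\mathcal C$ has supremum norm between $\|z\|_Z/4$ and $\|z\|_Z$. Thus $Z_\Gamma$ embeds in $C(\mathcal C)$, whose dual $\ell^1(\mathcal C)$ is separable. It follows that $Z_\Gamma^*$ is separable.

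Bessaga and Pe\l czy\'nski \cite{BP} showed that every weakly unconditionally Cauchy series in a separable dual space converges. By (\ref{GPdef}) this applies to $\sum_{n\ge1}2^{(1-\theta)n}x_n$. So the numbers $\beta_n=2^{(1-\theta)n}\|x_n\|_{Y_1}$, which are at most $C$, tend to zero as $n\to\infty$. Also, $\|x_n\|_{Y_0}\le C2^{\theta n}$. Therefore, for each $k\in\N$,
\[
1=2^{(1-\theta)k}q_k(y)\le\sum_{m\in\mathbb Z}2^{(1-\theta)k}|q_k(x_{k+m})|
\le\sum_{m\in\mathbb Z}\min\big(C2^{\theta m},\beta_{k+m}2^{-(1-\theta)m}\big).
\]
By dominated convergence the last sum tends to zero as $k\to\infty$. This contradiction shows that $y\notin\langle\vec Y,\theta\rangle$.
\end{proof}

\begin{theorem}\label{VP} The following are equivalent:
\begin{enumerate}
\item\label{VPa} Vop\v enka's principle holds.
\item\label{VPb} Every exact interpolation functor is an orbit functor, with identical norms.
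\item\label{VPc} Every exact interpolation functor is equivalent to an orbit functor or to a coorbit functor.
\end{enumerate}
\end{theorem}
\begin{proof} Assume \ref{VPa} and suppose that a functor $F$ violates \ref{VPb}. Then the hypothesis of Lemma \ref{criterion} fails for every $\kappa$. By recursion on the ordinals, choose a couple $\vec X^\beta$ and an $x_\beta$ in the closed unit ball of $F(\vec X^\beta)$ that witness its failure for $\kappa=\sup_{\alpha<\beta}|\vec X^\alpha|$. The cardinals $|\vec X^\beta|$ increase strictly, since otherwise the identity of $\vec X^\beta$ would serve as $T$. Moreover, if $\alpha<\beta$ then no operator from $\vec X^\alpha$ to $\vec X^\beta$ of norm at most $1$ takes $x_\alpha$ to $x_\beta$.

View $X_0^\beta+X_1^\beta$ as a first-order structure, with addition, a function symbol for multiplication by each scalar, a constant for $x_\beta$, and predicates for the closed unit balls of $X_0^\beta$ and $X_1^\beta$. By \ref{VPa}, for some $\alpha\ne\beta$ the structure with index $\alpha$ embeds elementarily in the one with index $\beta$. The embedding is injective, so $\alpha<\beta$. But it is also an operator from $\vec X^\alpha$ to $\vec X^\beta$, of norm at most $1$, that takes $x_\alpha$ to $x_\beta$. This contradiction proves \ref{VPb}.

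Clearly \ref{VPb} implies \ref{VPc}. To finish, suppose \ref{VPa} fails and let $\mathcal K$ be a proper class of graphs with no homomorphism between distinct members. We use Theorem \ref{embed} for the language of graphs. For a couple $\vec X$, let $F(\vec X)$ be the set of all
\begin{equation}\label{rep}
x=z+\sum_{n=1}^\infty T_na_{M_n},
\end{equation}
where $z\in\langle\vec X,3/4\rangle$, $M_n\in\mathcal K$, $T_n:\vec X(M_n)\to\vec X$, and the \emph{cost} $\|z\|_{\langle\vec X,3/4\rangle}+\sum_n\|T_n\|$ is finite. Let $\|x\|_{F(\vec X)}$ be the infimum of the costs. Since $\|a_M\|_{X_0}\le2$, the series converges in $X_0$, and there are continuous inclusions $\langle\vec X,3/4\rangle\subseteq F(\vec X)\subseteq X_0+\langle\vec X,3/4\rangle$. Countably many representations with summable costs may be merged into one, so $F(\vec X)$ is complete. Applying an operator $T$ to a representation multiplies its cost by at most $\|T\|$. Thus $F$ is a functor, and by Theorem \ref{GP} it is not equivalent to a coorbit functor.

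Suppose $F$ is equivalent to $\Orb_A$. Then $A\subseteq F(\vec A)$, so there is a $c$ such that each $b\in A$ has a representation (\ref{rep}) of cost at most $c\|b\|_A$. Fix one for each $b$. The graphs that occur in these representations form a set, so some $N\in\mathcal K$ is not among them. Since $a_N\in F(\vec X(N))=\Orb_A(\vec X(N))$, we can write $a_N=\sum_kS_kb_k$, with $S_k:\vec A\to\vec X(N)$ and $\sum_k\|S_k\|\|b_k\|_A<\infty$. Substituting the fixed representations of the $b_k$ gives a representation (\ref{rep}) of $a_N$, of finite cost, in which every $M_n$ differs from $N$. As $K(t,z)=O(t^{3/4})$, parts \ref{size} and \ref{rigid} of Theorem \ref{embed} yield
\[
1=\xi_d(a_N)\le\sup_{0<t\le d^{-2}}t^{-1/2}K(t,z)+\frac{1600}d\sum_{n=1}^\infty\|T_n\|\to0
\]
as $d\to\infty$. So $F$ is not equivalent to an orbit functor either, and \ref{VPc} fails.
\end{proof}

If $\langle\vec X,3/4\rangle$ is replaced in (\ref{rep}) by the Lions-Peetre space $\vec X_{1/2,1}$, the last paragraph of the proof remains valid, because then $K(t,z)=o(t^{1/2})$ as $t\to0$. Also, $K(t,a_M)\le\sum_p\min(1/p!,t\,p!)=O(t^{1/2})$. So when Vop\v enka's principle fails, there is even a functor lying between $\vec X_{1/2,1}$ and $\vec X_{1/2,\infty}$ that is not equivalent to an orbit functor.

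\section{Restriction to Coorbit Functors}\label{coorbits}

The functor constructed in Theorem \ref{VP} is defined from a proper class of graphs. A coorbit functor is specified by a single couple and a single intermediate space, and one might hope that it is always an orbit functor. This too is equivalent to a large cardinal axiom. The proof uses a theorem of Vop\v enka, Pultr, and Hedrl\'\i n \cite{VPH}: \emph{Every set carries a binary relation whose only endomorphism is the identity.}

\begin{lemma}\label{compact} Suppose every coorbit functor is equivalent to an orbit functor, and let $N$ be a structure for a finite relational language. Then there is an infinite cardinal $\kappa$ with the following property. If every substructure of $M$ of cardinality at most $\kappa$ has a homomorphism to $N$, then so does $M$.
\end{lemma}
\begin{proof} Let $\vec B=\vec X(N)$ and let $B$ be the space of all $x\in B_0+B_1$ for which
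\[
\|x\|_B=\|x\|_{B_0+B_1}+\sup_dd\,|\xi_d(x)|
\]
is finite. It is a Banach space. By Theorem \ref{embed}\ref{size}, $d\,|\xi_d(x)|\le\|x\|_{B_1}$, so $B$ is an intermediate space. By hypothesis, $\Corb_B$ is equivalent to some $\Orb_A$. Thus there is a $c$ such that $\|b\|_{\Corb_B(\vec A)}\le c\|b\|_A$ for $b\in A$. Let $\kappa\ge|\vec A|$ be infinite.

Suppose that every substructure of $M$ of cardinality at most $\kappa$ has a homomorphism to $N$, but $M$ does not. By Theorem \ref{embed}\ref{rigid}, $a_M\in\Corb_B(\vec X(M))$. Hence $a_M=\sum_nT_nb_n$, where $T_n:\vec A\to\vec X(M)$ and $\sum_n\|T_n\|\|b_n\|_A<\infty$. For each $n$, Theorem \ref{embed}\ref{small} provides a substructure $M_n$, of cardinality at most $\kappa$, and an operator $T_n':\vec A\to\vec X(M_n)$. Choose a homomorphism $h_n:M_n\to N$. By Theorem \ref{embed}\ref{push}, the operator $S_n=(h_n)_*T_n':\vec A\to\vec B$ satisfies $\|S_n\|\le\|T_n\|$ and $\xi_dS_n=\xi_dT_n$. Therefore,
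\[
1=\xi_d(a_M)=\sum_n\xi_d(S_nb_n)\le\frac1d\sum_n\|S_nb_n\|_B\le\frac cd\sum_n\|T_n\|\|b_n\|_A
\]
for every $d$, which is impossible.
\end{proof}

\begin{theorem}\label{SC} The following are equivalent:
\begin{enumerate}
\item\label{SCa} For each uncountable cardinal $\delta$ there is a $\delta$-strongly compact cardinal.
\item\label{SCb} Every coorbit functor is an orbit functor, with identical norms.
\item\label{SCc} Every coorbit functor is equivalent to an orbit functor.
\end{enumerate}
\end{theorem}
\begin{proof} Assume \ref{SCa} and let $F=\Corb_B$. Take an uncountable $\delta>|\vec B|$ and a $\delta$-strongly compact $\kappa$. Suppose $\|x\|_{F(\vec X)}\le1$ and write $x=x_0+x_1$ with $x_j\in X_j$. Let $I$ be the set of subsets of $X_0\cup X_1$ that contain $x_0$ and $x_1$ and have cardinality at most $\kappa$. For $\sigma\in I$ let $Z_j^\sigma$ be the closed span of $\sigma\cap X_j$ in $X_j$. Then $|\vec Z^\sigma|\le\kappa^{\aleph_0}$ and the inclusion of $\vec Z^\sigma$ in $\vec X$ has norm at most $1$. By Lemma \ref{criterion}, to prove \ref{SCb} it is enough to find a $\sigma$ with $\|x\|_{F(\vec Z^\sigma)}\le1$.

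If there is none, choose for each $\sigma$ an operator $T_\sigma:\vec Z^\sigma\to\vec B$, of norm at most $1$, such that $\|T_\sigma x\|_B>1$. The sets $\{\sigma\in I:\sigma\supseteq\tau\}$, for $\tau\in I$, generate a $\kappa$-complete filter. Extend it to a $\delta$-complete ultrafilter. Each $z\in X_j$ lies in $Z_j^\sigma$ for almost all $\sigma$. So for $z\in X_0+X_1$ the element $T_\sigma z$ is defined for almost all $\sigma$. Having fewer than $\delta$ possible values, it is almost everywhere equal to a constant, $Tz$. Each instance of linearity, and each inequality $\|T_\sigma z\|_{B_j}\le\|z\|_{X_j}$, passes to $T$. Thus $T:\vec X\to\vec B$ has norm at most $1$. But $Tx=T_\sigma x$ for some $\sigma$, so $\|Tx\|_B>1$, contrary to $\|x\|_{F(\vec X)}\le1$. This proves \ref{SCb}, and \ref{SCb} clearly implies \ref{SCc}.

Now assume \ref{SCc} and fix an uncountable cardinal $\delta$. Let $N$ be the structure with universe $\delta$ and two relations. The first is a binary relation whose only endomorphism is the identity. The second is
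\[
R=\{(\alpha_1,\alpha_2,\alpha_3,\alpha_4):\alpha_1\ne\alpha_2\text{ or }\alpha_3=\alpha_4\}.
\]
Take $\kappa$ from Lemma \ref{compact}; increasing it, we may assume $\kappa\ge\delta$. We show that $\kappa^+$ is $\delta$-strongly compact.

Let $\mathcal F$ be a $\kappa^+$-complete proper filter on a set $I$. Let $M$ be the set of all functions from $I$ to $\delta$, and declare a tuple of functions to be related if their values are related at all points of some member of $\mathcal F$. A substructure of cardinality at most $\kappa$ has at most $\kappa$ related tuples. The corresponding members of $\mathcal F$ have a common point, and evaluation at that point is a homomorphism to $N$. By Lemma \ref{compact} there is a homomorphism $h:M\to N$. If $\bar\alpha$ denotes the constant function with value $\alpha$, then $\alpha\mapsto h(\bar\alpha)$ is an endomorphism of $N$, so $h(\bar\alpha)=\alpha$.

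For $f\in M$ let $P_f=\{i\in I:f(i)=h(f)\}$. Suppose $g\in M$ is equal to $\alpha$ on $P_f\cap Y$ for some $Y\in\mathcal F$. Then $(f,\overline{h(f)},g,\bar\alpha)$ is $R$-related in $M$, and applying $h$ gives $h(g)=\alpha$. Define
\[
\mathcal U=\{E\subseteq I:h(\chi_E)=1\}.
\]
Taking $g=\chi_E$ we see that $\mathcal F\subseteq\mathcal U$ and that, for every $f\in M$,
\begin{equation}\label{decide}
E\in\mathcal U\ \text{ if }E\supseteq P_f,\qquad E\notin\mathcal U\ \text{ if }E\cap P_f=\emptyset.
\end{equation}
In particular $P_f$ is never empty, so $h(f)$ is one of the values of $f$. For $f=\chi_E$ this means that $P_f=E$ if $E\in\mathcal U$ and $P_f=I\setminus E$ otherwise. So (\ref{decide}) shows that $\mathcal U$ is closed under supersets and contains exactly one of $E$ and $I\setminus E$.

Finally, let $\beta<\delta$ and let $E_\alpha\in\mathcal U$ for $\alpha<\beta$. Define $f(i)$ to be the least $\alpha<\beta$ with $i\notin E_\alpha$, or $\beta$ if there is no such $\alpha$. If $h(f)=\alpha<\beta$ then $P_f$ is disjoint from $E_\alpha$, contradicting (\ref{decide}). Hence $h(f)=\beta$ and $\bigcap_{\alpha<\beta}E_\alpha=P_f\in\mathcal U$. We conclude that $\mathcal U$ is a $\delta$-complete ultrafilter extending $\mathcal F$, which proves \ref{SCa}.
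\end{proof}

Theorems \ref{GP}, \ref{VP}, and \ref{SC} combine to give negative answers to all three questions of the introduction in the absence of large cardinals.

\begin{corollary} Suppose there is no measurable cardinal, as is the case in the constructible universe. Then, up to equivalence,
\begin{enumerate}
\item some orbit functor is not a coorbit functor,
\item some coorbit functor is not an orbit functor, and
\item some exact interpolation functor is neither an orbit nor a coorbit functor.
\end{enumerate}
\end{corollary}

\end{document}
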